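\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=violet,linkcolor=violet,urlcolor=violet}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MN}{\mathrm{MN}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Weak}{\mathrm{Weak}}
\newcommand{\Inv}{\mathrm{Inv}}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\word}{word}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Operahedron Lattices Are Retracts of the Weak Order}
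\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Laplante-Anfossi, Defant and Sack proved that the poset of maximal nestings of a rooted plane tree is a lattice. We give a short, self-contained proof of their theorem. Inserting the edges of the tree one at a time turns a permutation into a maximal nesting, and reading the tubes in postorder turns a maximal nesting into a permutation. Both maps are order-preserving, and the first undoes the second. The poset of maximal nestings is therefore an order retract of the weak order, so it is a lattice. The proof also gives formulas for all meets and joins.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a rooted plane tree $\TT$ with $n\geq 1$ edges. Number its vertices $0,1,\ldots,n$ in \dfn{preorder}: the root comes first, followed by its subtrees from left to right, each numbered by the same rule. Put $\VV=\{0,1,\ldots,n\}$. A \dfn{tube} is the vertex set of a nonempty connected subgraph of $\TT$. A \dfn{nesting} is a family of tubes of size at least $2$ that includes $\VV$ and in which any two intersecting members are comparable under inclusion. The nestings with $n$ tubes are called \dfn{maximal}, and they form a set $\MN(\TT)$.

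The maximal nestings index the vertices of a polytope, the \dfn{operahedron} of $\TT$, which Laplante-Anfossi \cite{LA} studied in connection with homotopy operads. Its edges join \dfn{adjacent} maximal nestings, meaning pairs $\NN,\NN'$ such that $\NN\setminus\NN'=\{\tau\}$ and $\NN'\setminus\NN=\{\tau'\}$ for some tubes $\tau,\tau'$. For such a pair, write
\begin{equation}\label{eq:arrow}
\NN\to\NN'\quad\text{if}\quad \min(\tau\setminus\tau')<\min(\tau'\setminus\tau).
\end{equation}
The order on $\MN(\TT)$ is the reflexive and transitive closure of these arrows (see Remark~\ref{rem:convention} for a comparison with the wording in \cite{DS}). A path rooted at an end gives a Tamari lattice. A star rooted at its center gives $\Weak(\Sn)$, the weak order on permutations of $[n]=\{1,\ldots,n\}$. Laplante-Anfossi asked whether every tree gives a lattice, and the main theorem of Defant and Sack says that it does.

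\begin{theorem}[{\cite[Theorem~1.1]{DS}}]\label{thm:lattice}
The poset $\MN(\TT)$ is a lattice for each rooted plane tree $\TT$.
\end{theorem}

The proof in \cite{DS}, which is the only earlier one we know, has three stages. First, maximal nestings are put in bijection with certain pairs consisting of a linear extension and an \emph{ornamentation} (a notion since developed further by Sack \cite{Sack}). Next, an analysis of cover relations identifies the order on $\MN(\TT)$ with the componentwise order on these pairs. Finally, joins of elements that cover a common element are constructed case by case, so that a criterion of Bj\"orner, Edelman, and Ziegler \cite{BEZ} applies.

Our proof needs none of these stages. We define two maps
\[\nest\colon\Weak(\Sn)\to\MN(\TT)\qquad\text{and}\qquad\word\colon\MN(\TT)\to\Weak(\Sn)\]
and prove the following statement, which contains Theorem~\ref{thm:lattice}.

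\begin{theorem}\label{thm:retract}
The maps $\nest$ and $\word$ are order-preserving, and $\nest\circ\word$ is the identity on $\MN(\TT)$. Any $\NN,\NN'\in\MN(\TT)$ have a join and a meet, given by
\[\NN\vee\NN'=\nest\bigl(\word(\NN)\vee\word(\NN')\bigr),\qquad \NN\wedge\NN'=\nest\bigl(\word(\NN)\wedge\word(\NN')\bigr).\]
\end{theorem}

The argument is short because one can check that a map is order-preserving one arrow at a time. We never have to describe the order on $\MN(\TT)$ globally. Such a description comes out at the end instead: by Theorem~\ref{thm:retract}, we have $\NN\leq\NN'$ if and only if $\word(\NN)\leq\word(\NN')$.

Several ingredients come from earlier work. It is a classical fact that an order retract of a lattice is a lattice; see \cite{DR} for background on retracts. For a path rooted at an end, our two maps are the familiar ones with which Bj\"orner and Wachs \cite[Section~9]{BW} related the Tamari lattice to the weak order. In general, $\nest$ is the standard surjection from permutations to the maximal tubings of a graph \cite{PRW,BM}, applied to the line graph of $\TT$, and it is known to be order-preserving. Barnard and McConville \cite{BM} used this surjection to obtain lattices from \emph{left-filled} and \emph{right-filled} graphs, and Bergeron and Pilaud \cite{BP} gave formulas similar to ours for certain poset maps whose fibers are intervals. These results do not cover all trees (Remark~\ref{rem:fibers}). Lastly, when $\TT$ is a broom, $\word$ agrees up to reversal and complementation with the map that Defant and Sack use to study stack-sorting \cite[Section~7]{DS}. Our contribution is the observation that $\nest$ has an order-preserving right inverse for every tree.

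Section~\ref{sec:preliminaries} records elementary facts about the weak order and about nestings. Section~\ref{sec:lattice} defines the two maps and proves Theorems~\ref{thm:lattice} and~\ref{thm:retract}. Section~\ref{sec:conclusion} raises two questions.

\section{Preliminaries}\label{sec:preliminaries}

We regard $w\in\Sn$ as the word $w(1)\cdots w(n)$. Its \dfn{inversion set} $\Inv(w)$ consists of the pairs $(i,j)$ such that $i<j$ and $j$ precedes $i$ in $w$. In the \dfn{weak order}, $u\leq w$ means $\Inv(u)\subseteq\Inv(w)$. The next proposition is classical \cite[Chapter~3]{BB} and is also used in \cite{DS}. We recall the usual proof so that our argument depends on no outside result.

\begin{proposition}\label{prop:weak}
The poset $\Weak(\Sn)$ is a lattice. If $u\leq w$, then $w$ can be reached from $u$ by repeatedly swapping two adjacent letters that are in increasing order.
\end{proposition}

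\begin{proof}
A tournament is a total order exactly when it has no directed triangle. Hence, a set $I$ of increasing pairs is an inversion set exactly when, for all $i<j<k$,
\[(i,j),(j,k)\in I\ \Longrightarrow\ (i,k)\in I\qquad\text{and}\qquad (i,k)\in I\ \Longrightarrow\ (i,j)\in I\text{ or }(j,k)\in I.\]
Let $I$ be the transitive closure of $S=\Inv(u)\cup\Inv(w)$, where $u,w\in\Sn$. The first implication holds by construction. For the second, take a chain of pairs in $S$ leading from $i$ to $k$. Either the chain visits $j$, or it has a step $(p,q)$ with $p<j<q$, in which case $(p,j)\in S$ or $(j,q)\in S$. Either way, $(i,j)\in I$ or $(j,k)\in I$. So $I$ is the inversion set of a permutation, which is the join of $u$ and $w$. A finite poset with joins and a least element is a lattice.

If $u<w$, then two letters adjacent in $u$ occur in the opposite order in $w$. They are increasing in $u$ because $\Inv(u)\subseteq\Inv(w)$. Swapping them adds one element of $\Inv(w)$ to $\Inv(u)$, and we repeat.
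\end{proof}

For $v\in[n]$, let $e_v$ be the edge between $v$ and its parent. For $v\in\VV$, let $\nabla(v)$ consist of $v$ and its descendants. We need one property of the preorder numbering:
\begin{equation}\label{eq:preorder}
\text{$\nabla(v)$ is an interval of integers with least element $v$.}
\end{equation}
In particular, the vertex of a tube $X$ closest to the root is $\min X$, and the edges with both ends in $X$ are the $e_v$ with $v\in X\setminus\{\min X\}$.

Given a nesting $\NN$, let $\NN^+$ consist of the tubes of $\NN$ and the $n+1$ singletons. The \dfn{parts} of a tube $\tau\in\NN$ are the maximal members of $\NN^+$ properly contained in $\tau$. They partition $\tau$, so there are at least two of them. Each member of $\NN^+\setminus\{\VV\}$ is a part of exactly one tube.

If $\NN$ is maximal, then its $n$ tubes have $2n$ parts in total, so each $\tau\in\NN$ has exactly two parts. Call them $A$ and $B$, where $\min A<\min B$. The \dfn{label} of $\tau$ in $\NN$ is $b=\min B$. The parent of $b$ lies in $\tau\setminus B=A$, so $e_b$ is the unique edge of $\TT$ between the two parts.

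\begin{lemma}\label{lem:moves}
Let $\NN$ and $\NN'$ be adjacent maximal nestings. One tube $U$ of the nesting $\NN\cap\NN'$ has three parts $A,B,C$, with minima $a<b<c$, and each of its other tubes has the same two parts in $\NN$ as in $\NN'$. The parent of $c$ lies in a part $D\in\{A,B\}$. The two exchanged tubes are $A\cup B$, with label $b$, and $D\cup C$, with label $c$. The arrow points from the nesting containing $A\cup B$ to the one containing $D\cup C$, that is, toward the larger label.
\end{lemma}

\begin{proof}
Let $\tau\in\NN$ and $\tau'\in\NN'$ be the exchanged tubes. Since $\tau\neq\VV$, it is a part of some $U\in\NN$. Deleting $\tau$ from $\NN$ leaves $U$ with three parts, two of which have union $\tau$, and it does not affect the parts of any other tube. Deleting $\tau'$ from $\NN'$ gives the same nesting, so the same holds for $\tau'$ with the same $U$.

The parents of $b$ and $c$ lie in $U$ and are smaller than $b$ and $c$, respectively. Thus $e_b$ joins $B$ to $A$, and $e_c$ joins $C$ to some $D\in\{A,B\}$. As $\TT$ is a tree, no other edge joins two of the three parts. Hence $\{\tau,\tau'\}=\{A\cup B,D\cup C\}$. If $\tau=A\cup B$, then $\tau\setminus\tau'$ is $A$ or $B$, while $\tau'\setminus\tau=C$. So $\NN\to\NN'$ by \eqref{eq:arrow}.
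\end{proof}

Following \cite{DS}, we call the arrow an \dfn{associahedron move} if $D=B$ and a \dfn{permutohedron move} if $D=A$.

\begin{remark}\label{rem:convention}
The introduction of \cite{DS} states the orientation by comparing arbitrary elements of $\tau\setminus\tau'$ and $\tau'\setminus\tau$. We compare minima because, in an associahedron move, $A$ can contain numbers on both sides of $C$. The directions that Lemma~\ref{lem:moves} assigns to the two kinds of moves are those specified in \cite[Remark~3.2]{DS} and used throughout that paper, so the poset is the same.
\end{remark}

\section{The Lattice Property}\label{sec:lattice}

Let $w\in\Sn$. For $0\leq i\leq n$, let $F_i(w)$ be the forest on $\VV$ with edges $e_{w(1)},\ldots,e_{w(i)}$. For $i\in[n]$, let $\tau_i(w)$ be the vertex set of the component of $F_i(w)$ containing $e_{w(i)}$. Define
\[\nest(w)=\{\tau_1(w),\ldots,\tau_n(w)\}.\]
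Each new edge merges two components, so these $n$ tubes are distinct and form a maximal nesting. The parts of $\tau_i(w)$ are the two components merged by $e_{w(i)}$, so its label is $w(i)$.

In the other direction, let $\NN\in\MN(\TT)$. We attach a word $r_\NN(X)$ to each $X\in\NN^+$. A singleton receives the empty word. If $\tau\in\NN$ has parts $A$ and $B$ with $\min A<\min B=b$, then
\begin{equation}\label{eq:word}
r_\NN(\tau)=r_\NN(A)\,r_\NN(B)\,b.
\end{equation}
By induction, $r_\NN(X)$ is an ordering of $X\setminus\{\min X\}$. Define
\[\word(\NN)=r_\NN(\VV)\in\Sn.\]
This permutation lists the labels of the $n$ tubes of $\NN$, and the label of each tube precedes the labels of all tubes that properly contain it. See Figure~\ref{fig:word}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\begin{scope}[every node/.style={circle,draw,inner sep=2pt}]
\node (v0) at (0,0.3) {$0$};
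\node (v1) at (-0.8,1.5) {$1$};
\node (v4) at (0.8,1.5) {$4$};
\node (v2) at (-1.5,2.7) {$2$};
\node (v3) at (-0.1,2.7) {$3$};
\end{scope}
\draw (v0)--(v1) (v0)--(v4) (v1)--(v2) (v1)--(v3);
\node (tV) at (7,0) {$01234$ {\color{red}$(1)$}};
\node (tA) at (5,1) {$04$ {\color{red}$(4)$}};
\node (tB) at (9,1) {$123$ {\color{red}$(3)$}};
\node (s0) at (4.3,2) {$0$};
\node (s4) at (5.7,2) {$4$};
\node (tC) at (8,2) {$12$ {\color{red}$(2)$}};
\node (s3) at (10,2) {$3$};
\node (s1) at (7.3,3) {$1$};
\node (s2) at (8.7,3) {$2$};
\draw (tV)--(tA) (tV)--(tB) (tA)--(s0) (tA)--(s4)
      (tB)--(tC) (tB)--(s3) (tC)--(s1) (tC)--(s2);
\end{tikzpicture}
\end{center}
\caption{A tree (left) and its maximal nesting $\{04,12,123,01234\}$ (right), with tubes written as strings of digits. Each tube is drawn below its two parts, and its label is in parentheses. Reading the labels in postorder gives the word $4231$.}\label{fig:word}
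\end{figure}

\begin{lemma}\label{lem:section}
We have $\nest(\word(\NN))=\NN$ for every $\NN\in\MN(\TT)$.
\end{lemma}

\begin{proof}
Let $w=\word(\NN)$, and let $\tau\in\NN$ be the tube with label $w(i)$. The edges with both ends in $\tau$ are indexed by the letters of $r_\NN(\tau)$, a factor of $w$ ending in $w(i)$. So they all belong to $F_i(w)$. Now suppose $e_v$ has exactly one end in $\tau$. The tube with label $v$ contains both ends of $e_v$, so it meets $\tau$ without being contained in $\tau$. It therefore properly contains $\tau$, and $v$ comes after $w(i)$ in $w$. Thus no edge of $F_i(w)$ leaves $\tau$, and $\tau_i(w)=\tau$.
\end{proof}

\begin{lemma}\label{lem:nest}
If $w\leq w'$ in $\Weak(\Sn)$, then $\nest(w)\leq\nest(w')$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:weak}, we may assume that $w'$ arises by swapping the letters $b=w(i)$ and $c=w(i+1)$, where $b<c$. Then $F_j(w)=F_j(w')$ for $j\neq i$, so $\tau_j(w)=\tau_j(w')$ for $j\notin\{i,i+1\}$. If $e_b$ and $e_c$ lie in different components of $F_{i+1}(w)$, then the two remaining tubes are just created in the opposite order, and $\nest(w)=\nest(w')$. Otherwise, $\tau_{i+1}(w)=\tau_{i+1}(w')$, and the only change is that $\tau_i(w)$, with label $b$, is replaced by the different tube $\tau_i(w')$, with label $c$. In this case, Lemma~\ref{lem:moves} gives $\nest(w)\to\nest(w')$.
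\end{proof}

\begin{lemma}\label{lem:word}
If $\NN\to\NN'$, then $\word(\NN)<\word(\NN')$ in $\Weak(\Sn)$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:moves}. Every common tube other than $U$ has the same parts in $\NN$ and $\NN'$. Hence the two nestings attach the same words $\alpha,\beta,\gamma$ to $A,B,C$, and $\word(\NN')$ arises from $\word(\NN)$ by replacing the factor $r_\NN(U)$ with $r_{\NN'}(U)$. By \eqref{eq:word},
\[
r_\NN(U)=\alpha\,\beta\,b\,\underline{\gamma\,c}
\qquad\text{and}\qquad
r_{\NN'}(U)=
\begin{cases}
\alpha\,\beta\,\underline{\gamma\,c}\,b & \text{if }D=B,\\[2pt]
\alpha\,\underline{\gamma\,c}\,\beta\,b & \text{if }D=A.
\end{cases}
\]
The underlined block moves to the left. Its letters are the elements of $C$, so they are all at least $c$. It suffices to show that every letter it passes is less than $c$, for then inversions are created and none are destroyed.

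If $D=B$, the block passes only $b$, and $b<c$. If $D=A$, it passes the elements of $B$. In this case, the parent of $c$ is in the tube $A$, so each proper ancestor of $c$ is in $A$ or is less than $a$. Thus $c\notin\nabla(b)$. Since $c>b$, it follows from \eqref{eq:preorder} that $c$ exceeds every element of $\nabla(b)\supseteq B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lattice} and~\ref{thm:retract}]
By Lemma~\ref{lem:word}, the arrows form no directed cycle, so they do generate a partial order, and $\word$ is order-preserving. Together with Lemmas~\ref{lem:section} and~\ref{lem:nest}, this proves the first sentence of Theorem~\ref{thm:retract}.

Given $\NN,\NN'\in\MN(\TT)$, put $w=\word(\NN)\vee\word(\NN')$. Then $\NN=\nest(\word(\NN))\leq\nest(w)$, and likewise $\NN'\leq\nest(w)$. If $\MM$ is any upper bound of $\NN$ and $\NN'$, then $\word(\MM)$ is an upper bound of $\word(\NN)$ and $\word(\NN')$. Hence $w\leq\word(\MM)$, and
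\[\nest(w)\leq\nest(\word(\MM))=\MM.\]
So $\nest(w)$ is the join of $\NN$ and $\NN'$. The same argument with all inequalities reversed proves the formula for the meet.
\end{proof}

\begin{example}
Let $\TT$ be the tree in Figure~\ref{fig:word}, and take $\NN=\{12,123,0123,\VV\}$ and $\NN'=\{01,012,0124,\VV\}$. Their words are $2314$ and $1243$, whose join in the weak order is $2431$. Therefore,
\[\NN\vee\NN'=\nest(2431)=\{12,04,123,\VV\}.\]
The word of this nesting is $4231$ rather than $2431$. So the image of $\word$ need not be a sublattice of the weak order. This is consistent with the fact that $\MN(\TT)$, unlike the weak order, is not semidistributive for this tree \cite[Theorem~1.3]{DS}.
\end{example}

\begin{remark}\label{rem:fibers}
One cannot define $\word$ by taking the least or the greatest element of each fiber of $\nest$. For the tree with edges $01,02,23,04$, the fiber $\{1342,1432,3142\}$ has no greatest element, and the fiber $\{3412,4132,4312\}$ has no least element. In particular, $\nest$ preserves neither joins nor meets for this tree. This is why the semilattice quotients of \cite{BM} and the interval fibers of \cite{BP} are not available here.
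\end{remark}

\section{Future Directions}\label{sec:conclusion}

Let $G$ be a graph on $[n]$, and let $L_G$ be its poset of maximal tubings \cite{BM}. The last step of our proof shows that $L_G$ is a lattice whenever the standard surjection $\Weak(\Sn)\to L_G$ has an order-preserving right inverse. For which graphs does such an inverse exist? Block graphs, which Defant and Sack proposed for study, are a natural next case, since they include the line graphs of trees.

Defant and Sack also determined the trees for which $\MN(\TT)$ is semidistributive and those for which it is trim. We have not revisited these two results. Can the embedding $\word$ be used to shorten their proofs as well?

\end{document}
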